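\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{con}[lem]{Conjecture}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\Lag}{{\mathcal{L}}}

\begin{document}
\title{Skew-standard tableaux in strips and hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eu proved that the number of standard Young tableaux in a skew three-rowed strip is always a linear combination of Motzkin numbers with constant coefficients. We extend this theorem to any number $k$ of rows. The Motzkin numbers are replaced by $\lfloor k/2\rfloor$ explicit sequences, the expansion is unique, and fewer sequences never suffice. For $k\ge4$ we find all inner shapes that need only the analogue of the Motzkin numbers, and we show that integer coefficients are impossible. We then treat every $(k,l)$-hook with $k\ge l$. Apart from an elementary term when $k-l\le1$, the least number of sequences is exactly $\lceil (k-1)(l+1)/2\rceil$.
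\end{abstract}

\maketitle

\section{Introduction}
Counting the standard Young tableaux (SYTs) whose shapes lie in a prescribed region is a classical problem, and the most studied region is the strip of $k$ rows. Regev showed that for $k=3$ the answer is the Motzkin number $m_n$~\cite{Regev_81}. Gouyou-Beauchamps found formulae for $k=4,5$~\cite{GB}, and Gessel expressed the exponential generating function for every $k$ through Bessel functions~\cite{Gessel}. The strip is the case $l=0$ of the \emph{$(k,l)$-hook} of Berele and Regev~\cite{BR}, which consists of the shapes $\lambda$ with $\lambda_{k+1}\le l$. For hooks there are formulae when $k+l\le4$~\cite{Regev_10} and explicit recurrences when $k+l\le5$~\cite{ER}.

Now fix an inner shape $\mu$. Let $\T_{k,l}(\mu;n)$ be the set of SYTs with $n$ entries and of shape $\lambda/\mu$ for some $\lambda$ in the $(k,l)$-hook, and write $\T_k=\T_{k,0}$. Regev's conjecture~\cite{Regev_09}
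$$|\T_3((2,1);n-3)|=m_{n-1}-m_{n-3}$$
was proved by Ekhad and Zeilberger, whose program produced many more such identities and also some semi-rigorous formulae for four rows~\cite{EZ}. Eu then showed combinatorially that, for every $\mu$, the number $|\T_3(\mu;n-|\mu|)|$ is a linear combination of negative shifts of $m_n$ with constant coefficients~\cite{Eu}, and Kim determined the coefficients~\cite{Kim}. With no bound on the rows, Stanley had obtained an expansion of the same kind in terms of the numbers of involutions~\cite{Stanley}. For general $k$ there are a Pfaffian formula~\cite{GH} and an extension of Eu's bijection~\cite{EFHH}, but we know of no analogue of Eu's theorem for $k\ge 4$.

In this paper we give that analogue for all strips and hooks. Let $t_1(n)$ be the number of SYTs with $n$ entries and at most $k$ rows. For $j\ge2$, let $t_j(n)$ be the number of these whose first column begins with $1,2,\dots,j$. We prove that for $k\ge2$ and every $\mu$ of at most $k$ parts there are unique rational constants $c_{ij}$ with
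\begin{equation}\label{eq:main}
|\T_k(\mu;n-|\mu|)|=\sum_{j=1}^{\lfloor k/2\rfloor}\ \sum_{i=0}^{|\mu|}c_{ij}\,t_j(n-i)\qquad(n\ge|\mu|),
\end{equation}
and that no smaller family of sequences would do. Eu's expansion is the case $k=3$. For $k\ge4$ the sequence $t_1$ alone suffices for exactly four shapes up to full columns, one of which gives Regev's identity for $k$ rows, and the denominators of the $c_{ij}$ are unbounded. For the $(k,l)$-hook with $k\ge l$ we prove that the least number of sequences is
$$\left\lceil\frac{(k-1)(l+1)}{2}\right\rceil ,$$
not counting a constant term when $k=l+1$ or a multiple of $2^n$ when $k=l$. For $l\ge1$ we determine this number but do not name a particular family of sequences.

\medskip
Section 2 derives (\ref{eq:main}) from counting identities for vertical strips. Section 3 proves uniqueness and the statements for $k\ge4$. Section 4 treats hooks, by means of a one-parameter extension of Macdonald's bounded Littlewood identity. We close with a conjecture on arbitrary regions.

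\section{Vertical strips and the $k$-rowed SYTs}
Let $\Lambda$ be the ring of symmetric functions over $\QQ$, with the notation of~\cite{Mac}. Let $\omega$ be the linear functional that sends $s_\lambda$ to $1$ if $\lambda$ has at most $k$ parts and to $0$ otherwise. Put $G_f(x)=\omega(f\exp(xe_1))$ and $\partial=d/dx$. By Pieri's rule,
$$G_{s_\mu}=\sum_{n\ge0}|\T_k(\mu;n)|\frac{x^n}{n!}\qquad\mbox{and}\qquad G_{e_1f}=\partial G_f .$$
Note that $\partial$ acts on the counting sequences as the shift.

In this section $k\ge2$, $N=\lfloor k/2\rfloor$, and we work in $k$ variables. The \emph{content} of the cell $(i,j)$ is $j-i$, and $c(S)$ denotes the sum of the contents of a set $S$ of cells.

\begin{lem}\label{lem:strips}
Let $v_j$ be the number of vertical strips $S$ of size $j$ that can be added to $\lambda$ within $k$ rows, and let $\sigma_j$ be the sum of $c(S)$ over these strips. Then for $0\le j\le k$,
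\begin{enumerate}
\item[(i)] $v_j=v_{k-j}$;
\item[(ii)] $\sigma_j+\sigma_{k-j}=\bigl(|\lambda|-\binom k2-j\bigr)v_j+\sum_{i<j}(k-2i)v_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide the $k$ rows of $\lambda$, empty ones included, into maximal blocks $B$ of rows of equal length, and let $m_B$ be the size of $B$. A strip $S$ is given by numbers $0\le i_B\le m_B$: it has a cell in each of the top $i_B$ rows of $B$. Replacing each $i_B$ by $m_B-i_B$ is an involution $S\mapsto S^*$, which proves the well-known identity (i). Adding the contents block by block gives
$$c(S)+c(S^*)=|\lambda|-\binom k2+\sum_B i_B(m_B-i_B).$$
Let $M_j$ be the sum of $\sum_B i_B(m_B-i_B)$ over the strips of size $j$. Count the pairs $S\subset S'$ of strips of sizes $j$ and $j+1$ with weight $(i_B+1)(m_B-i_B)$, where $B$ is the block in which they differ and $i_B$ refers to $S$. Grouping by $S$ gives $M_j+(k-j)v_j$, and grouping by $S'$ gives $M_{j+1}+(j+1)v_{j+1}$. Since $M_0=0$, we get $M_j=-jv_j+\sum_{i<j}(k-2i)v_i$, and (ii) follows.
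\end{proof}

Define a linear operator $C_j$ by $C_js_\lambda=\sum_S c(S)s_{\lambda\cup S}$, summed over the same strips of size $j$.

\begin{lem}\label{lem:comm}
The operator $C_je_1-e_1C_j$ is multiplication by $e_1e_j-(j+1)e_{j+1}$.
\end{lem}

\begin{proof}
Apply both sides to $s_\lambda$ and compare the coefficients of $s_\nu$. The cell added by $e_1$ comes first in $C_je_1$ and last in $e_1C_j$. Only two cases occur.
\begin{itemize}
\item $\nu/\lambda$ is a vertical strip meeting $h$ columns. The first cell is the top of one of these $h$ pieces, and the last cell is the bottom of one. The left side gives the total content of the bottoms minus that of the tops, which is $h-(j+1)$.
\item Exactly one row of $\nu/\lambda$ has two cells, and the others have at most one. Then the first and last cells are the left and right cells of that row, and the left side gives $1$.
\end{itemize}
In both cases Pieri's rule gives the same value on the right side.
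\end{proof}

By Lemma~\ref{lem:strips}(i) we have $G_{e_jf}=G_{e_{k-j}f}$, so in the subscript of $G$ we may always replace $e_j$ by $e_{k-j}$. For $1\le j\le N$ define
\begin{gather*}
Z_js_\lambda=(C_j+C_{k-j})s_\lambda+\Bigl(\binom k2+j-|\lambda|\Bigr)e_js_\lambda-\sum_{i<j}(k-2i)e_is_\lambda,\\
g_j=e_1e_j-(j+1)e_{j+1}-(k-j+1)e_{j-1}.
\end{gather*}
Lemma~\ref{lem:strips}(ii) says that $\omega\circ Z_j=0$. By Lemma~\ref{lem:comm}, $Z_je_1-e_1Z_j$ is multiplication by a polynomial which becomes $g_j$ after the replacements above. Applying $\omega\circ Z_j$ to $f\exp(xe_1)$, we obtain
\begin{equation}\label{eq:rel}
G_{g_jf}=-x^{-1}G_{Z_jf}.
\end{equation}
For $f=1$ this reads
\begin{multline}\label{eq:system}
\partial G_{e_j}=(j+1)G_{e_{j+1}}+(k-j+1)G_{e_{j-1}}\\
-x^{-1}\Bigl(j(k-j+1)G_{e_j}-\sum_{i<j}(k-2i)G_{e_i}\Bigr),
\end{multline}
which also holds for $j=0$, with $e_{-1}=0$. (Systems of this type are known for Selberg integrals~\cite{FR}.) The expansion now follows by elimination.

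\begin{thm}\label{thm:exist}
Let $\mu$ have at most $k$ parts, and put $w(\mu)=\sum_{i\le N}(\mu_i-\mu_{k+1-i})$. There are polynomials $P_j$ over $\QQ$ with $\deg P_j\le w(\mu)-j$ such that
$$G_{s_\mu}=P_0(\partial)G_1+\sum_{j=2}^NP_j(\partial)G_{e_j}.$$
In particular, $|\T_k(\mu;n-|\mu|)|$ has an expansion of the form {\rm(\ref{eq:main})}.
\end{thm}

\begin{proof}
Give $e_i$ the weight $\min(i,k-i)$, so that $e_{\lambda'}$ has weight $w(\lambda)$. For $j\le N$, adding a vertical strip of size $j$ or $k-j$ raises $w$ by at most $j$. Hence the $e_{\lambda'}$ with $w(\lambda)\le D$ lie in the span of the $s_\lambda$ with $w(\lambda)\le D$. Counting dimensions in each degree shows that the two spans agree. It follows that $Z_j$ raises the weight by at most $j$.

Let $\mathcal W_D$ be the span of the $x^{-i}G_{e_j}$ with $i\ge0$, $0\le j\le N$ and $i+j\le D$. We first show that $G_f\in\mathcal W_D$ when $f$ has weight at most $D$. We may regard $f$ and the $g_j$ as polynomials in $e_1,\dots,e_N$. The part of highest weight of $g_j$ is $e_1e_j-(j+1)e_{j+1}$ for $j<N$, and $e_1e_N$ for $j=N$. Modulo these parts the polynomial ring has the basis $1,e_1,\dots,e_N$. So $f$ is a linear combination of the $e_j$ with $j\le\min(D,N)$, plus a sum $\sum_j g_jf_j$ in which $f_j$ has weight at most $D-j-1$. Now use (\ref{eq:rel}) and induction on $D$.

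Next we show that $\mathcal W_D$ lies in the span of the $\partial^iG_{e_j}$ with $j\le N$, $i+j\le D$, and the $\partial^i(G_1/x)$ with $i<D$. Let $i+j=D$, $i\ge1$ and $(i,j)\ne(1,0)$. By (\ref{eq:system}), modulo $\mathcal W_{D-1}$,
$$\bigl(i-1+j(k-j+1)\bigr)x^{-i}G_{e_j}\equiv(j+1)x^{1-i}G_{e_{j+1}}-\partial\bigl(x^{1-i}G_{e_j}\bigr).$$
The coefficient on the left is positive. If $j=N$, the first term on the right lies in $\mathcal W_{D-1}$, because $G_{e_{N+1}}=G_{e_{k-N-1}}$. The claim follows by induction on $D$ and then on $i$.

Finally, $\partial^i(G_1/x)$ has a pole of order $i+1$ at $0$, so these terms cannot occur in the power series $G_{s_\mu}$. As $G_{e_1}=\partial G_1$, this proves the first assertion. Formula (\ref{eq:main}) follows from $w(\mu)\le|\mu|$ and $t_j(n)=|\T_k((1^j);n-j)|$ for $n\ge j$.
\end{proof}

For example, when $k=4$,
\begin{multline*}
7\,|\T_4((2,2);n-4)|=t_2(n)+4t_2(n-1)-12t_2(n-2)\\
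-t_1(n-1)+7t_1(n-2)-8t_1(n-3)+4t_1(n-4).
\end{multline*}
Since $s_{(2,1^{k-2})}=e_1e_{k-1}-e_k$, Lemma~\ref{lem:strips}(i) alone gives Regev's identity for $k$ rows:
\begin{equation}\label{eq:regev}
|\T_k((2,1^{k-2});n-k)|=t_1(n-k+2)-t_1(n-k).
\end{equation}
As in~\cite{EZ,Eu}, summing over the possible subtableaux on $1,\dots,m$ shows that the $k$-rowed SYTs with the entry $m$ in a given cell are counted by an expansion of the same kind.

\section{Uniqueness and its consequences}
\subsection{An integral formula}
Fix an integer $N\ge0$ and $a,b\in\{0,1\}$ with $d=2N+a-b\ge0$. The strip corresponds to $b=0$ and $d=k$; the case $b=1$ is needed in Section 4. Define elements $e_j(y)\in\Lambda$ by
$$E(u):=\sum_{j\ge0}e_ju^j=\frac{(1+u)^au^N}{(1-u)^b}\,\Pi(u+u^{-1}),\qquad \Pi(Y)=\sum_{j\ge0}e_j(y)Y^{N-j}.$$
The difference $e_j(y)-e_j$ is a linear combination of $e_0,\dots,e_{j-1}$. So $\Lambda$ is also the ring of symmetric functions in a second alphabet $y$. From now on $p_j$ denotes the power sums of $y$, with $p_0=N$; thus $e_1=p_1+a+b$. The symbols $e_j$ and $s_\lambda$ without an argument keep their old meaning.

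Put $\alpha=a-\frac12$ and $\beta=\frac12-b$. Let $\langle f\rangle$ be the mean of $f$, specialized to $N$ variables $y_1,\dots,y_N\in[-2,2]$, for the density proportional to
$$W=\prod_{i<j}(y_i-y_j)^2\prod_i(2-y_i)^\alpha(2+y_i)^\beta .$$
For variables $u_1,\dots,u_h$ and a parameter $\rho$, let
$$\Psi_\rho=\frac{\det\bigl(u_i^{j-1}-\rho\,u_i^{d+2h-j}\bigr)_{i,j=1}^h}{\prod_i(1-u_i)\prod_{i<j}(u_j-u_i)(1-u_iu_j)} .$$
Writing $Y=u+u^{-1}$, we have $\Psi_\rho=\Theta_\rho\prod_i(1+u_i)^a(1-u_i)^{-b}u_i^N$, where
\begin{equation}\label{eq:theta}
\Theta_\rho=\frac{\det\bigl(\pi_{N+h-j}(Y_i)\bigr)_{i,j=1}^h}{\prod_{i<j}(Y_i-Y_j)},\qquad
\pi_j(Y)=\frac{u^{-j}-\rho\,u^{j+1+a-b}}{(1+u)^a(1-u)^{1-b}} .
\end{equation}
When $\rho=(-1)^b$, the $\pi_j$ with $j\ge N$ are the monic Chebyshev polynomials orthogonal for the weight $(2+Y)^\alpha(2-Y)^\beta$. The Heine--Christoffel formula for the mean of a product of characteristic polynomials (see~\cite{BH}) therefore says that
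\begin{equation}\label{eq:heine}
\langle\Pi(Y_1)\cdots\Pi(Y_h)\rangle=\Theta_{(-1)^b}.
\end{equation}
On the other hand, $\prod_iE(u_i)=\sum_\lambda s_\lambda\,s_{\lambda'}(u)$, and Macdonald's bounded Littlewood identity~\cite[I.5, Ex.~16]{Mac} states that $\Psi_1=\sum_{\lambda_1\le d}s_\lambda(u)$. Hence
\begin{equation}\label{eq:mean}
\omega(f)=\langle f\rangle\qquad(b=0,\ d=k).
\end{equation}
This is a form of the classical group integrals of Baik and Rains~\cite{BaikRains}.

\subsection{Loop equations and Bessel functions}
We use integration by parts in the form known as loop equations; see~\cite{Eynard}. For $m\ge0$ let $X_mf=W^{-1}\sum_i\partial_{y_i}\bigl((y_i^2-4)y_i^mWf\bigr)$. With $Q_m=\sum_{i=0}^mp_ip_{m-i}$ and $Q_{-1}=0$, this is
\begin{multline*}
X_m=\sum_{j\ge1}j(p_{j+m+1}-4p_{j+m-1})\frac{\partial}{\partial p_j}\\
+Q_{m+1}-4Q_{m-1}+(\alpha+\beta)p_{m+1}+2(\alpha-\beta)p_m .
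\end{multline*}
We take this formula as the definition of $X_m$ on $\Lambda$. It raises the degree by at most $m+1$. Since $2N+\alpha+\beta=d$, its leading part is
$$\overline X_m=\sum_{j\ge1}jp_{j+m+1}\frac{\partial}{\partial p_j}+\sum_{i=1}^mp_ip_{m+1-i}+d\,p_{m+1}.$$
A \emph{solution} is a linear map $f\mapsto F_f$, from $\Lambda$ to functions or formal series in $x$, such that
\begin{equation}\label{eq:loop}
F_{p_1f}=\partial F_f,\qquad F_{X_mf}+xF_{(p_{m+2}-4p_m)f}=0\qquad(m\ge0).
\end{equation}
A \emph{leading solution} is defined in the same way, with the second equation replaced by $F_{\overline X_mf}+xF_{p_{m+2}f}=0$. If a functional $\eta$ satisfies $\eta\circ X_m=0$ for all $m$, as $\langle\,\cdot\,\rangle$ does, then $F_f=\eta(f\exp(xp_1))$ is a solution.

Let $A$ be the algebra generated over $\QQ$ by $x^{-1}$ and $\partial$. Giving both generators degree $1$ makes $A$ a graded domain. Define a linear map $f\mapsto L_f\in A$ on monomials in the power sums by
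$$L_{p_1^n}=\partial^n,\qquad L_{p_{m+2}g}=4L_{p_mg}-x^{-1}L_{X_mg},$$
where $p_{m+2}$ is the factor of largest index. Induction on the degree gives the following.

\begin{lem}\label{lem:L}
Let $f$ have degree at most $D$ in $y$, and let $f_D$ be its part of degree $D$. Then $L_f$ has degree at most $D$, its coefficient of $\partial^D$ is the coefficient of $p_1^D$ in $f$, and $F_f=L_fF_1$ for every solution $F$. The part of degree $D$ of $L_f$ sends $F_1$ to $F_{f_D}$ for every leading solution $F$.
\end{lem}

In particular, $L_{s_\lambda(y)}$ has order $|\lambda|$ and a nonzero constant leading coefficient.

Let $\D=\CC(x)[\partial]$ and $\KK=\CC((x^{-1/2}))$. Let $\B_s$ be the $\CC(x)$-span of the products $I_0(2x)^iI_1(2x)^{s-i}$, $0\le i\le s$, of modified Bessel functions. It is a $\D$-module.

\begin{lem}\label{lem:bessel}
\mbox{}
\begin{enumerate}
\item[(i)] $\B_s$ is simple, of dimension $s+1$ over $\CC(x)$. The modules $e^{cx}\B_s$ are pairwise non-isomorphic.
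\item[(ii)] Every $\D$-homomorphism from $\B_s$ to $\bigoplus_{c\in\CC}e^{cx}\KK[\log x]$ takes its values in $\bigoplus_{|c|\le2s}e^{cx}\KK$.
\item[(iii)] If $0\ne F\in\B_s$, then $F,xF,\dots,x^{s-1}F$ are linearly independent over $\CC[\partial]$.
\end{enumerate}
\end{lem}

\begin{proof}
Bessel's equation of order $0$ has differential Galois group $SL_2(\CC)$ over $\CC(x)$~\cite{Kolchin}. So the $s$th symmetric power of its module is simple, and it is isomorphic to its nonzero quotient $\B_s$. Hankel's expansions at infinity give $\KK\otimes\B_1\cong e^{2x}\KK\oplus e^{-2x}\KK$, and hence $\KK\otimes\B_s\cong\bigoplus_{i=0}^se^{(2s-4i)x}\KK$. In the target of (ii), the only solutions of $\partial v=cv$ are the constant multiples of $e^{cx}$. This proves (i) and (ii).

If (iii) fails, then $F$ is annihilated by an operator $T\ne0$ with polynomial coefficients of degree less than $s$. By the Perron--Malgrange index theorem~\cite{Malgrange}, an operator of order $r$ whose leading coefficient vanishes to order $v$ at $0$ has at least $r-v$ independent solutions holomorphic at $0$. So, if $U$ is the monodromy around $0$, then $U-1$ has rank less than $s$ on the solutions of $T$. But by simplicity these solutions contain a copy of the $s$th symmetric power of the solution space of Bessel's equation. There $U$ is a single unipotent Jordan block of size $s+1$, a contradiction.
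\end{proof}

For the strip we have $G_f=e^{ax}\langle f\exp(xp_1)\rangle$ by (\ref{eq:mean}). Expand the polynomial part of the integrand and put $y_i=2\cos\theta_i$. Each one-variable integral is a linear combination of the functions $I_n(2x)\in\B_1$. Thus, as is well known for $f=1$~\cite{Gessel,BG},
\begin{equation}\label{eq:inB}
G_f\in e^{ax}\B_N\qquad(k=2N+a\ge0).
\end{equation}

\subsection{The leading coefficients}
Let $\Lag_{r,\kappa}$ be the mean over $\xi\in(0,\infty)^r$ for the density proportional to $\prod_{i<j}(\xi_i-\xi_j)^2\prod_i\xi_i^\kappa e^{-\xi_i}$, where $\kappa>-1$. Put $[r]_\lambda=\prod_{\square\in\lambda}(r+c(\square))$, and let $\mathrm{hook}(\lambda)$ be the product of the hook lengths. Andr\'eief's identity gives the classical formula
\begin{equation}\label{eq:lag}
\Lag_{r,\kappa}(s_\lambda(\xi))=\frac{[r]_\lambda\,[r+\kappa]_\lambda}{\mathrm{hook}(\lambda)} .
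\end{equation}
By scaling, $\Lag_{r,\kappa}(p_1f)=(r(r+\kappa)+\deg f)\Lag_{r,\kappa}(f)$ for homogeneous $f$. In the rest of this section $b=0$ and $d=k\ge2$.

\begin{pro}\label{pro:test}
Suppose that $G_f=0$, and that the specialization of $f$ to $y_1,\dots,y_N$ has degree at most $D$, with part $f_D$ of degree $D$. Then
$$\Lag_{r,k-2r}\bigl(f_D(\xi_1,\dots,\xi_r,0,\dots,0)\bigr)=0\qquad(1\le r\le N).$$
\end{pro}

\begin{proof}
The solution $F_f=\langle f\exp(xp_1)\rangle$ depends only on the specialization, so we may assume that $f$ itself has degree at most $D$. Let $R=e_{N+1}(y)$. The operator $L_R$ has order $N+1$ and annihilates $F_1$. By Lemma~\ref{lem:bessel}(i), no nonzero operator of lower order does so. Division by $L_R$ in $A$ therefore gives $L_f\in AL_R$. Hence the part of degree $D$ of $L_f$ is a left multiple of the part of degree $N+1$ of $L_R$.

For $x<0$ put
$$\overline F_g=\int_{(0,\infty)^r}g(\xi)\prod_{i<j}(\xi_i-\xi_j)^2\prod_i\xi_i^{k-2r}e^{x\xi_i}\,d\xi .$$
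Integration by parts along $\sum_i\xi_i^{m+2}\partial_{\xi_i}$ shows that $\overline F$ is a leading solution. Since $r\le N$, we have $\overline F_R=0$. Lemma~\ref{lem:L} now gives $\overline F_{f_D}=0$.
\end{proof}

\begin{thm}\label{thm:unique}
The series $G_1,G_{e_2},\dots,G_{e_N}$ are linearly independent over $\CC[\partial]$. Hence the constants in {\rm(\ref{eq:main})} are unique, and $t_1,\dots,t_N$ cannot be replaced by fewer sequences of any kind.
\end{thm}

\begin{proof}
The series have rational coefficients, so it is enough to work over $\QQ$. Differentiating a nontrivial relation gives $G_f=0$ with $f=\sum_{j=1}^NP_j(e_1)e_j$, where the $P_j$ are not all zero. Let $D=\max_j(\deg P_j+j)$. Then $f_D=\sum_jc_jp_1^{D-j}e_j(y)$ with some $c_j\ne0$. Apply Proposition~\ref{pro:test} with the least $r$ such that $c_r\ne0$. Only the term $j=r$ survives, and its mean is not zero. This contradiction proves independence.

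If every count is, for large $n$, a linear combination of shifts of $N'$ sequences, then the counts span a space of dimension at most $N'$ after tensoring with $\CC(\partial)$. So $N'\ge N$.
\end{proof}

Two features of the three-rowed case are lost for every larger $k$.

\begin{thm}\label{thm:four}
Let $k\ge4$.
\begin{enumerate}
\item[(i)] The number $|\T_k(\mu;n)|$ is, for large $n$, a linear combination of shifts of $t_1$ with constant coefficients if and only if deleting the columns of length $k$ from $\mu$ leaves $\emptyset$, $(1)$, $(1^{k-1})$ or $(2,1^{k-2})$.
\item[(ii)] There is no finite family of sequences such that every $|\T_k(\mu;n)|$ is, for large $n$, a linear combination of their shifts with integer coefficients.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The four shapes qualify by Lemma~\ref{lem:strips}(i) and (\ref{eq:regev}). For the converse, write $y_i=z_i+z_i^{-1}$. The specialization of $s_\mu$ is its value at $z_1^{\pm1},\dots,z_N^{\pm1}$, with an extra variable $1$ if $k$ is odd. Let all $z_i$ tend to infinity at the same rate in the bialternant formula. We find that the specialization has degree $D=w(\mu)$, with leading part $s_\lambda(y)s_\nu(y)$, where
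$$\lambda_i=\mu_i-\mu_{N+1},\qquad \nu_i=\mu_{N+1}-\mu_{k+1-i}\qquad(1\le i\le N).$$
If $t_1$ suffices, then Theorems~\ref{thm:exist} and~\ref{thm:unique} give $G_{s_\mu}=P_0(\partial)G_1$ with $\deg P_0\le D$. So Proposition~\ref{pro:test} applies to $f_D=s_\lambda(y)s_\nu(y)-c\,p_1^D$ for some constant $c$.

Taking $r=N$ gives $c>0$. Taking $r=1$ then shows that $\lambda$ and $\nu$ have at most one part each, and that $c=1$. Now $-f_D$ has nonnegative coefficients, so $r=2$ forces it to vanish identically in two variables. This means that $\lambda_1\le 1$ and $\nu_1\le1$, which leaves the four stated shapes.

(ii) Take $\mu=(m)$ with $m\ge N$. Proposition~\ref{pro:test} applies to $s_{(m)}(y)-\sum_jc_{0j}\,p_1^{m-j}e_j(y)$, with $c_{0j}$ as in (\ref{eq:main}). The case $r=1$ gives $c_{01}=1$. The case $r=2$, together with (\ref{eq:lag}), gives
$$c_{02}=\frac{2(2k-3)}{k-3}\left((m+1)\prod_{i=k-2}^{2k-5}\frac{i}{m+i}-1\right).$$
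If $m+k-2$ is a prime greater than $2k$, it divides the denominator of $c_{02}$. So the denominators in (\ref{eq:main}) are unbounded.

Now consider sequences modulo those that are eventually zero. If a family as in (ii) existed, the counts would generate a submodule of a finitely generated module over the Noetherian ring $\ZZ[\partial^{\pm1}]$. Finitely many counts would generate this submodule, and by uniqueness the denominators would be bounded.
\end{proof}

\section{Skew SYTs in the $(k,l)$-hook}
By conjugation we may assume that $k\ge l$. We shall prove the following.

\begin{thm}\label{thm:hook}
Let $k\ge l\ge0$, $k\ge1$ and $r=\lceil(k-1)(l+1)/2\rceil$. There are $r$ sequences such that, for every $\mu$, the sequence $|\T_{k,l}(\mu;n)|$, $n\ge1$, is a linear combination of their shifts with constant rational coefficients, plus a constant if $k=l+1$, and plus a multiple of $2^n$ if $k=l$.

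Fewer than $r$ sequences never suffice, even if only large $n$ are considered and arbitrary exponential polynomials in $n$ may be added.
\end{thm}

\subsection{A bounded Littlewood identity with a parameter}
Put $d=k-l$. The \emph{level} $q(\lambda)$ is the number of cells of $\lambda$ of the form $(d+j,j)$. The hook consists of the shapes of level at most $l$. Let
$$\chi_q=(1-\rho)^{\lceil q/2\rceil}(1+\rho)^{\lfloor q/2\rfloor}.$$
The next identity is Littlewood's for $\rho=0$ and Macdonald's for $\rho=1$.

\begin{pro}\label{pro:littlewood}
We have $\Psi_\rho=\sum_\lambda\chi_{q(\lambda)}\,s_{\lambda'}(u_1,\dots,u_h)$.
\end{pro}

\begin{proof}
For $K\ge0$ let $S_K(u)=\sum\chi_q\det(u_i^{\nu_j})$. The sum is over $0\le\nu_1<\dots<\nu_h$, and $q$ is the number of $j$ with $\nu_j\ge K$. The assertion is the case $K=d+h$ of
\begin{equation}\label{eq:SK}
S_K(u)=\frac{\det\bigl(u_i^{j-1}-\rho\,u_i^{K+h-j}\bigr)}{\prod_i(1-u_i)\prod_{i<j}(1-u_iu_j)} .
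\end{equation}
For $K=0$ the numerator is $\det(u_i^{j-1})\det(1-\rho J)$, where $J$ is the antidiagonal permutation matrix. Since $\det(1-\rho J)=\chi_h$, this case is Littlewood's identity~\cite[I.5, Ex.~4]{Mac}. For $K\ge1$, separating the cases $\nu_1>0$ and $\nu_1=0$ gives
$$S_K(u)=u_1\cdots u_h\,S_{K-1}(u)+\sum_i(-1)^{i-1}\Bigl(\prod_{j\ne i}u_j\Bigr)S_{K-1}(u\setminus u_i).$$

It remains to show that the right side of (\ref{eq:SK}) satisfies this recurrence. In terms of $\tau_i=\rho u_i^K$, this says that a certain polynomial in $\tau_1,\dots,\tau_h$ vanishes. Its coefficients lie in $\QQ(u)$ and depend on neither $K$ nor $\rho$. By Macdonald's identity it vanishes at $\tau_i=u_i^K$ for all $K>h$. Geometric sequences with distinct ratios are linearly independent, so it is the zero polynomial.
\end{proof}

From now on $\omega$ sends $s_\lambda$ to $1$ if $q(\lambda)\le l$ and to $0$ otherwise, and again $G_f=\omega(f\exp(xe_1))$. Define $\eta:\Lambda\to\QQ[\rho]$ by $\eta(s_\lambda)=\chi_{q(\lambda)}$. Since $\deg\chi_q=q$, there is a linear functional $\Gamma$ on $\QQ[\rho]$ with $\Gamma(\chi_q)=1$ for $q\le l$ and $\Gamma(\chi_q)=0$ for $q>l$. Then $\omega=\Gamma\circ\eta$.

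The functional $\Gamma$ vanishes on the multiples of $\chi_{l+1}$. So it is a linear combination of the Taylor coefficients at $\rho=(-1)^b$ of orders at most $\lfloor(l-b)/2\rfloor$, for $b=0,1$. The highest order at each point does occur. Indeed, for $l\ge1$ the two polynomials $\chi_{l+1}/(1\mp\rho)$ are $\chi_l$ and $2\chi_{l-1}-\chi_l$ in some order, and $\Gamma$ takes the value $1$ on both.

Fix $b\in\{0,1\}$ with $b\le l$, and put $M=\lfloor(l-b)/2\rfloor$. Define $N$ and $a$ by $d=2N+a-b$, and use the corresponding alphabet $y$ of Section 3. Let $\eta_m$ be the coefficient of $(\rho-(-1)^b)^m$ in $\eta$, and put $F^m_f=\eta_m(f\exp(xp_1))$. All of these objects depend on $b$. We have shown that
\begin{equation}\label{eq:split}
G_f=\sum_be^{(a+b)x}H^b_f,\qquad H^b_f=\sum_{m=0}^Mc_mF^m_f,\qquad c_M\ne0,
\end{equation}
with rational constants $c_m$. For instance, when $l=1$ the functional $\omega$ is the average of two means $\langle\,\cdot\,\rangle$, and one gets
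$$|\T_{3,1}(\emptyset;n)|=\frac12\left(\binom n{\lfloor n/2\rfloor}+\frac1{n+1}\binom{2n}n\right).$$

\subsection{The differential equations}
Let $R_m$ be the Schur function of $y$ indexed by the rectangle with $N+m+1$ rows and $m+1$ columns.

\begin{lem}\label{lem:tower}
Let $m\ge0$ and $q=2m+b$.
\begin{enumerate}
\item[(i)] $F^m$ is a solution of {\rm(\ref{eq:loop})}.
\item[(ii)] $F^m_{fR_{m'}}=0$ for all $f\in\Lambda$ and $m'\ge m$.
\item[(iii)] $F^m_{s_\lambda}=0$ if $q(\lambda)>q$. As $\lambda$ ranges over the shapes of level $q$, the series $e^{(a+b)x}F^m_{s_\lambda}$ are, up to a nonzero constant, all products of a series $G_{s_\mu}$ of the $(d+q)$-rowed strip and a series $G_{s_\nu}$ of the $q$-rowed strip. In particular $0\ne F^m_{s_\lambda}\in\B_{N+2m}$ for these $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Pi_h=\Pi(Y_1)\cdots\Pi(Y_h)$. By Proposition~\ref{pro:littlewood}, $\eta(\Pi_h)=\Theta_\rho$ as a series in the $Y_i^{-1}$.

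(i) We use Kaneko's form of the loop equations~\cite{Kaneko}:
\begin{equation}\label{eq:kaneko}
\sum_{i\ge0}(-1)^iY_1^{-i-1}X_i\Pi_h=\mathcal E\,\Pi_h,
\end{equation}
where, with $\partial_j=\partial/\partial Y_j$,
\begin{multline*}
\mathcal E=N(N+\alpha+\beta+h)-(Y_1^2-4)\partial_1^2-\bigl((\alpha+\beta+2)Y_1-2(\alpha-\beta)\bigr)\partial_1\\
-\sum_{j=2}^h\frac{(Y_1^2-4)\partial_1-(Y_j^2-4)\partial_j}{Y_1-Y_j}.
\end{multline*}
In $N$ variables the left side of (\ref{eq:kaneko}) is $W^{-1}\sum_i\partial_{y_i}\bigl(\frac{y_i^2-4}{Y_1+y_i}W\Pi_h\bigr)$, and the identity follows by partial fractions. The coefficient of each $\prod_iY_i^{N-j_i}$ on either side is a symmetric function of $y$ that depends polynomially on $N$. Letting $N$ be large, we see that (\ref{eq:kaneko}) holds in $\Lambda$ for every $N$.

By (\ref{eq:theta}),
$$\mathcal E\,\Theta_\rho=\sum_{S\subseteq\{1,\dots,h\}}\rho^{|S|}\,r_S(N)\prod_{i\in S}u_i^N\prod_{i\notin S}u_i^{-N},$$
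where the $r_S$ are polynomials with coefficients in $\QQ(u)$. By (\ref{eq:heine}) and (\ref{eq:kaneko}), this vanishes for $\rho=(-1)^b$ and all $N\ge1$. Hence every $r_S$ is zero, and $\eta$ annihilates the left side of (\ref{eq:kaneko}) for all $\rho$. Taking coefficients, we get $\sum_{i\le j}(-1)^i\eta\bigl(X_i(e_{j-i}(y)f)\bigr)=0$ for all $j$ and $f$. Induction on $j$ gives $\eta\circ X_j=0$.

(ii) By the dual Cauchy identity,
$$\det\bigl(\pi_{N+h-j}(Y_i)\bigr)=\sum_{\lambda_1\le h}\pm\,\eta(s_\lambda(y))\det\bigl(Y_i^{N+j-1-\lambda'_j}\bigr).$$
Each entry on the left is linear in $\rho$, and is a polynomial in $Y_i$ when $\rho=(-1)^b$. So in the coefficient of $(\rho-(-1)^b)^m$, every monomial has at most $m$ negative exponents. If $\lambda$ contains the rectangle of $R_m$, the corresponding monomials on the right have at least $m+1$. Hence $\eta_m(s_\lambda(y))=0$ for all such $\lambda$. These Schur functions span an ideal containing $R_{m'}$.

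(iii) At $\rho=(-1)^b$ the polynomial $\chi_q$ vanishes to order exactly $m$, and $\chi_{q'}$ vanishes to higher order for $q'>q$. So $\eta_m$ is zero on the levels above $q$ and is a nonzero constant on level $q$. A shape of level $q$ consists of a $(d+q)\times q$ rectangle, a shape with at most $d+q$ rows on its right, and a shape with at most $q$ columns below it. Within level $q$ these two shapes grow independently, which gives the product. The last claim follows from (\ref{eq:inB}).
\end{proof}

Let $\I_m$ be the left ideal of $\D$ that annihilates $F^0_1,\dots,F^m_1$, with $\I_{-1}=\D$.

\begin{lem}\label{lem:factors}
For $m\ge0$ we have $\I_m=\D L_{R_m}$ and $\I_{m-1}/\I_m\cong\B_{N+2m}$.
\end{lem}

\begin{proof}
The map $T\mapsto TF^i_1$ is injective on $\I_{i-1}/\I_i$. If $\lambda$ has level $2i+b$, then $L_{s_\lambda}$ lies in $\I_{i-1}$ and is sent to a nonzero element of $\B_{N+2i}$. So the image contains $\B_{N+2i}$, and
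$$\dim\D/\I_m\ge\sum_{i=0}^m(N+2i+1)=(N+m+1)(m+1).$$
By Lemma~\ref{lem:tower}(ii), $\I_m$ contains $L_{R_m}$, which has exactly this order. Thus equality holds throughout.
\end{proof}

We must rule out cancellation among the terms of $H^b$. The obstruction is a logarithm at infinity.

\begin{lem}\label{lem:log}
Let $0\le m<M$ and $s=N+2m\ge1$. There are $\varphi,\psi\in e^{2sx}\KK$ with $\varphi\ne0$ such that $\I_m$ annihilates $\varphi$ and $\I_M$ annihilates $\psi+\varphi\log x$.
\end{lem}

\begin{proof}
Let $n_+,n_-\ge0$ be integers. In the form $fW\exp(xp_1)\,dy$ on $n_++n_-$ variables, substitute $2-\xi_i/x$ for $n_+$ of the variables and $-2-\xi'_j/x$ for the others. Expand in powers of $1/x$ and integrate termwise over $\xi_i,\xi_j'>0$. Up to a constant factor independent of $f$, the result is
$$\Phi_f=e^{2(n_+-n_-)x}\,x^{-\gamma}\,(\Lag_{n_+,\alpha}\otimes\Lag_{n_-,\beta})(f\,\Xi),$$
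where $\gamma=n_+(n_++\alpha)+n_-(n_-+\beta)$ and
$$\Xi=\prod_i\Bigl(1-\frac{\xi_i}{4x}\Bigr)^\beta\prod_j\Bigl(1+\frac{\xi'_j}{4x}\Bigr)^\alpha\prod_{i,j}\Bigl(1-\frac{\xi_i-\xi'_j}{4x}\Bigr)^2 .$$
Termwise integration by parts shows that $\Phi$ satisfies (\ref{eq:loop}) with $p_0=n_++n_-$. There are no boundary terms, because both $y_i^2-4$ and $\partial y_i/\partial x$ are divisible by the corresponding variable $\xi$ or $\xi'$.

Regard $f$ as a fixed polynomial in $p_1,p_2,\dots$. The coefficients of $f\,\Xi$ are polynomials in $n_\pm$ and the power sums of $\xi$ and $\xi'$. By (\ref{eq:lag}), their means $\phi_j(f)$ are polynomials in $n_\pm$. The equations (\ref{eq:loop}) are polynomial identities among the $\phi_j(f)$, so they hold for all complex $n_\pm$. We now restrict to the line $n_++n_-=N$, on which $\Phi_f=L_f\Phi_1$.

Let $\lambda$ be the rectangle of $R_{m'}$, with $m'\ge m$. We claim that $[n_+]_\lambda$ divides every $\phi_j(R_{m'})$ on this line. If $y^+$ and $y^-$ are the two groups of variables, then $s_\lambda(y)=\sum_{\nu\subseteq\lambda}s_\nu(y^+)s_{\bar\nu}(y^-)$, where $\bar\nu$ is the rotated complement of $\nu$ in $\lambda$. By the binomial formula~\cite[I.3, Ex.~10]{Mac}, $s_\nu(y^+)$ is a combination of the terms $([n_+]_\nu/[n_+]_\kappa)\,s_\kappa(\xi)$ with $\kappa\subseteq\nu$, whose coefficients do not depend on $n_+$. By (\ref{eq:lag}), the mean of any multiple of $s_\kappa(\xi)$ is divisible by $[n_+]_\kappa$. The same applies to $y^-$, so the term indexed by $\nu$ is divisible by $[n_+]_\nu[n_-]_{\bar\nu}$. A cell of $\lambda/\nu$ of content $c$ becomes a cell of $\bar\nu$ of content $-N-c$. On our line this product is therefore $\pm[n_+]_\lambda$, which proves the claim.

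At $n_+=N+m$ the polynomial $[n_+]_\lambda$ has a zero of order $m'-m+1$. Let $\varphi$ be the value of $\Phi_1$ at this point, and let $\dot\varphi$ be its derivative with respect to $n_+$ along the line. Then $0\ne\varphi\in e^{2sx}\KK$. Taking $m'=m$ and $m'=M$ gives $L_{R_m}\varphi=0$ and $L_{R_M}\dot\varphi=0$. Moreover $\dot\varphi+\dot\gamma\,\varphi\log x\in e^{2sx}\KK$, where $\dot\gamma=2s+\alpha-\beta>0$. Divide $\dot\varphi$ by $-\dot\gamma$ and apply Lemma~\ref{lem:factors}.
\end{proof}

\begin{pro}\label{pro:generic}
Let $\J$ be the annihilator of $H^b_1$ in $\D$. If $0\le m\le M$ and $N+2m\ge1$, then $\J\cap\I_{m-1}=\I_M$.
\end{pro}

\begin{proof}
We use descending induction on $m$. The case $m=M$ holds because $c_M\ne0$. Let $m<M$ and $s=N+2m$, and suppose that $\mathcal S=(\J\cap\I_{m-1})/\I_M$ is not zero. By induction, $\mathcal S$ embeds in the simple module $\I_{m-1}/\I_m$. Hence $\mathcal S\cong\B_s$ and $\I_{m-1}=(\J\cap\I_{m-1})+\I_m$.

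Take $\varphi$ and $\psi$ from Lemma~\ref{lem:log}. The map $T\mapsto T(\psi+\varphi\log x)$ is a homomorphism on $\mathcal S$, and the coefficient of $\log x$ in its value is $T\varphi$. By Lemma~\ref{lem:bessel}(ii) this coefficient is zero. So all of $\I_{m-1}$ annihilates $\varphi$, and $\D\varphi\subseteq e^{2sx}\KK$ is a nonzero quotient of $\D/\I_{m-1}$. By Lemma~\ref{lem:factors} it contains a copy of some $\B_{s'}$ with $s'<s$. This contradicts Lemma~\ref{lem:bessel}(ii).
\end{proof}

\subsection{The number of sequences}
The series $G_{s_\mu}$ span the $\QQ[\partial]$-module $V=\{G_f:f\in\Lambda\}$. For $q=2m+b$ put
$$s(q)=N+2m=\left\lfloor\frac{d+q}2\right\rfloor+\left\lfloor\frac q2\right\rfloor,\qquad\mbox{so that}\qquad\sum_{q=0}^ls(q)=r .$$
The factors $e^{(a+b)x}$ in (\ref{eq:split}) only translate $\partial$ by a constant. They do not affect finite generation, rank, or the property of being torsion.

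\medskip
\noindent{\em Proof of Theorem \ref{thm:hook}.} We show that $V$ is finitely generated of rank $r$, and then bound its torsion.

\smallskip
\emph{Upper bound.} Fix $b$, and let $L=L_{R_M}$ and $\theta=x\partial$. The part of degree $D$ of $A$ consists of the operators $x^{-D}Q(\theta)$ with $\deg Q\le D$. The leading part of $L$ is $x^{-\delta}P(\theta)$, where $\deg P=\delta=(N+M+1)(M+1)$. So for $D\ge\delta$ the $D$th graded piece of $A/AL$ is $\QQ[\theta]/(P)$. The operator $\partial$ maps it to the next piece as multiplication by $\theta-D$, which is bijective for large $D$. Hence $A/AL$ is finitely generated over $\QQ[\partial]$. Its rank is at most $\delta$, because its elements of degree at most $D$ form a space of dimension $\delta D+O(1)$.

Put $\mathbf F_f=(F^0_f,\dots,F^M_f)$. The module $A\mathbf F_1$ is a quotient of $A/AL$, and it contains $V_b=\{\mathbf F_f:f\in\Lambda\}$. For each $m\le M$ it also contains $x^{-1}\mathbf F_{s_\lambda}$, where $\lambda$ has level $2m+b$. In this vector the entry of index $m$ has a pole and the earlier entries vanish. So these $M+1$ vectors are independent over $\QQ[\partial]$ modulo $V_b$, and
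$$\operatorname{rank}V_b\le\delta-(M+1)=\sum_{m=0}^M(N+2m).$$
By (\ref{eq:split}), $V$ is finitely generated and has rank at most $r$.

\smallskip
\emph{Lower bound.} The composition factors of the module $e^{(a+b)x}\D H^b_1$ are among the $e^{(a+b)x}\B_{N+2m}$. The isomorphism class of such a factor determines $a+b+2(N+2m)=d+2q$, and hence $b$. So the modules for $b=0$ and $b=1$ intersect trivially. In particular, $G_f=0$ implies $H^b_f=0$ for each $b$.

Let $q=2m+b\le l$ with $s=s(q)\ge1$, so that $d+q\ge2$. Consider for a moment the strip with $d+q$ rows, and let $g=p_2-4p_0$ in its alphabet $y$. Since $X_0$ has order one, it maps $g^j\Lambda$ into $g^{j-1}\Lambda$. By (\ref{eq:loop}), $xG_{gf}=-G_{X_0f}$. Hence the series $x^iG_{g^{2s}}$ with $i<s$ all have the form $G_f$ for this strip. They are nonzero because $\langle g^{2s}\rangle>0$.

Returning to the hook, Lemma~\ref{lem:tower}(iii) now provides linear combinations $f_{q,0},\dots,f_{q,s-1}$ of Schur functions of level $q$ such that
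$$F^m_{f_{q,i}}=x^iF\qquad\mbox{for some }0\ne F\in\B_s .$$
We claim that the $r$ series $G_{f_{q,i}}$ are independent over $\QQ[\partial]$. Suppose that $G_f=0$ for $f=\sum P_{q,i}(e_1)f_{q,i}$, and let $q=2m+b$ be least such that some $P_{q,i}\ne0$. Then $H^b_f=0$, and $f$ involves only levels at least $q$. Therefore $L_f\in\J\cap\I_{m-1}$, which is $\I_M$ by Proposition~\ref{pro:generic}. Thus
$$0=F^m_f=\sum_iP_{q,i}(\partial+a+b)\,(x^iF),$$
contrary to Lemma~\ref{lem:bessel}(iii). So $V$ has rank exactly $r$. Exponential polynomials in $n$ and eventually zero sequences are torsion, and the second assertion of the theorem follows as in Theorem~\ref{thm:unique}.

\smallskip
\emph{Torsion.} Suppose that $G_f$ is torsion. By the trivial intersection above, each $H^b_f$ is torsion, so it generates a $\D$-module whose composition factors have dimension $1$. If $N\ge1$, then $\D H^b_1$ has no such factor, and $H^b_f=0$. If $N=0$, then $R_0=p_1$, and Lemma~\ref{lem:tower}(ii) gives $\partial L_f\in\I_0$. The module $\I_0H^b_1$ has no factor of dimension $1$, so $\partial H^b_f=0$.

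Now $N=0$ only for $(d,b)=(0,0),(0,1),(1,0)$, where $a+b=0,2,1$ respectively. So the torsion of $V$ lies in $\QQ+\QQ e^{2x}$ if $d=0$, lies in $\QQ e^x$ if $d=1$, and is zero otherwise. As $\QQ[\partial]$ is a principal ideal domain, $V$ is the direct sum of its torsion and a free module of rank $r$. A basis of the latter gives the required sequences.
\qed

\section{A conjecture}
By Theorem~\ref{thm:hook}, the hooks that need exactly one sequence are $(2,0)$, $(3,0)$, $(2,1)$ and their conjugates. The number of sequences grows without bound with $k$ and $l$, yet it is again one for the whole quadrant~\cite{Stanley}. Call a set of cells a \emph{region} if it is a union of Young diagrams. Every region other than the quadrant is a (possibly empty) hook with finitely many cells added at its corner. We expect that these cells do not destroy finiteness.

\begin{con}
For every region there is a finite family of sequences with the following property. For each $\mu$, the number of SYTs with $n$ entries and of shape $\lambda/\mu$, with $\lambda$ contained in the region, is a linear combination of shifts of these sequences with constant coefficients.
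\end{con}

Our argument does not reach this case, because membership in such a region is no longer decided by a single level $q(\lambda)$.

\end{document}
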